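# THE MINIMAX PRICE OF FAST LEARNING CURVES IN CLASSIFICATION AND REGRESSION

Claude

*Autonomous unpublished manuscript*

This paper determines which distribution-dependent ("universal") rates of agnostic learning are compatible with a given worst-case ("uniform") rate. In classification, we show for every infinite class that an estimator with the minimax rate $n^{-1/2}$ cannot guarantee any prescribed faster universal rate. For the infinite VC classes that admit nearly exponential rates, a uniform rate $v_n$ and a universal rate $R_n$ are jointly attainable if and only if $\log(v_n/R_n)$ is at most of order $nv_n^2$. Under a margin condition with exponent $\alpha$, the best universal rate of a minimax classifier is $\exp(-cn^{\alpha/2})$. In regression with squared loss, we characterize the classes that admit an exponential universal rate and prove that this rate, whenever attainable, is compatible with the minimax rate. The upper bounds are obtained by stagewise selection from an ordered family of candidates built from unlabeled data.

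**1. Introduction.** A learning procedure can be judged by its largest excess risk over all distributions, or by how fast its excess risk decays at each fixed distribution. This paper studies what a guarantee of the second kind costs in terms of the first.

Learning curves at a fixed distribution were considered by Schuurmans [13] and by Antos and Lugosi [1]. Bousquet, Hanneke, Moran, van Handel and Yehudayoff [6] classified their optimal rates in realizable classification. Hanneke and Moran [9] did so in the agnostic case. In particular, they proved that a class without an infinite Littlestone tree can be learned at the rate $e^{-\varphi(n)}$ for any prescribed $\varphi(n)=o(n)$. Hanneke and Xu [10] showed that empirical risk minimization (ERM), which has the minimax rate, achieves only $o(n^{-1/2})$ on infinite VC classes. These results do not say whether some other procedure has both optimality properties.

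Høgsgaard, Rebeschini and Wegel [11] raised this question for regression. They proved that $Q$-aggregation has both properties for finite classes. They also gave a countable class and a family of distributions for which each property is attainable but the two together are not. They traced the resulting trade-off, in which a probability $e^{-\varphi(n)}$ of positive excess risk corresponds to a uniform risk $\varphi(n)/n$. The cost of general universal rates is among the questions they leave open. Related conflicts are known for superefficient estimates (Brown and Low [7]) and consistent model selection (Yang [15]).

We solve the problem for classification. If no restriction is placed on the distribution, we find the attainable pairs of rates for every countable VC class (Corollary 4.3 and Remark 4.1). The nearly exponential rates of [9] turn out to require a loss of minimax optimality for every infinite class. We also find the best possible exponent at an individual distribution (Theorem 4.4). For regression, we characterize the classes for which exponential and minimax rates can be combined, and we show that the trade-off of [11] holds for all other classes that can be learned exactly (Corollary 5.3).

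In outline, the method is as follows. Unlabeled data provide nested lists $\mathcal D_1\subset\mathcal D_2\subset\cdots$ of candidates. Every function in the closure of the class appears in some list exactly, and each list stays within a finite nonrandom set, both with exponentially high probability. We scan the lists in order and stop at the first candidate that a test cannot reject against a pilot estimate. As in Lepski's method [12], the critical value of the test governs the balance between the two kinds of risk. No claim of computational efficiency is made.

Section 2 contains the model and auxiliary bounds, and Section 3 defines the procedures. Sections 4 and 5 treat classification and regression. The lists are constructed in the Appendix.

**2. The model and auxiliary bounds.** We observe $n$ independent copies of $(X,Y)\sim P$, where $X$ takes values in a Polish space $\mathcal X$ and $Y\in[0,1]$. Let $\mathcal F$ be a nonempty countable class of Borel functions $\mathcal X\to[0,1]$. A class whose members are pointwise limits of sequences from a countable subclass is covered by passing to that subclass. Define
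$$L(f)=\mathbf E(f(X)-Y)^2,\qquad \mathcal E_P(f)=L(f)-\inf_{g\in\mathcal F}L(g).$$
In *classification*, the responses, the members of $\mathcal F$ and the estimates are all $\{0,1\}$-valued, so $L$ is the misclassification probability. In *regression* there is no such restriction.

An estimator $\hat f=(\hat f_n)$ is a sequence of universally measurable rules with outputs not necessarily in $\mathcal F$. With $\mathcal E^+=\max(\mathcal E,0)$, its *learning curve* at $P$ is $\mathbf E_P\mathcal E_P^+(\hat f_n)$. Its *uniform risk* and *failure probability* are
$$U_n=\sup_P\mathbf E_P\mathcal E_P^+(\hat f_n),\qquad \pi_n(P)=P^n\big(\mathcal E_P(\hat f_n)>0\big).$$
The learning curve is at most $\pi_n(P)$. We call $P$ *well specified* if $\inf_{\mathcal F}L$ equals the Bayes risk. Except in Theorem 4.4, our lower bounds use only such distributions, so they also apply to the signed excess risk.

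We write $\eta(x)=\mathbf E(Y\mid X=x)$, denote the norm of $L^2(P_X)$ by $\|\cdot\|$, and let $\overline{\mathcal F}$ be the closure of $\mathcal F$ in this space. For two functions, put
$$D_{g,f}=(g(X)-Y)^2-(f(X)-Y)^2\in[-1,1].$$
The average over a block $S$ of observations is denoted by $\mathbb P_S$.

The letter $C$ stands for absolute constants. The positive constants $C_P,c_P$ may depend on $P$ and on anything else that is held fixed, but not on $n$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability at most $C_Pe^{-c_Pn}$. The inequalities of Hoeffding and Bernstein are used in the forms given in [5], Chapter 2.

2.1. *Scattered classes.* A *query* is a triple $\xi=(x,a,b)$ with $x\in\mathcal X$ and rational $0<a<b<1$. A function $f$ answers $0$ if $f(x)<a$, answers $1$ if $f(x)>b$, and otherwise gives no answer.

An *infinite tree* is a family of queries indexed by the finite binary strings such that, for every string $y_1\dots y_t$, some $f\in\mathcal F$ answers $y_i$ to $\xi_{y_1\dots y_{i-1}}$ for all $i\le t$. We call $\mathcal F$ *scattered* if it has no infinite tree. For binary classes this means that there is no infinite Littlestone tree in the sense of [6]. Indicators of points of $\mathbb N$ and thresholds on $\mathbb N$ are examples.

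LEMMA 2.1. *Let $\mathcal F$ be scattered. Then $\overline{\mathcal F}$ is compact. Moreover, let $\Psi(x,y,t)$ be bounded, measurable and uniformly Lipschitz in $t$, and let $S$ be a block of size proportional to $n$. Then for every $\varepsilon>0$, w.o.p.*
$$\sup_{f\in\mathcal F}\big|(\mathbb P_S-\mathbf E)\Psi(X,Y,f(X))\big|\le\varepsilon .$$

PROOF. By a theorem of van Handel [14], a countable uniformly bounded class on a Polish space has finite $L^1$ bracketing numbers for every probability measure, unless it contains a Boolean $\sigma$-independent sequence. This is a sequence $(f_i)$ with levels $a'<b'$ such that, for every $I\subset\mathbb N$, some $x$ satisfies $f_i(x)<a'$ for $i\in I$ and $f_i(x)>b'$ for $i\notin I$.

Suppose such a sequence exists. Let $x_t$ correspond to the set of integers whose $t$th binary digit is $0$, and choose rationals $a'<a<b<b'$. Asking $(x_t,a,b)$ at depth $t$ gives an infinite tree.

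Hence the bracketing numbers are finite, and $\overline{\mathcal F}$ is compact. For the second claim, apply Hoeffding's inequality to the width of each bracket and to $\Psi$ at one member of each bracket. □

2.2. *An exponential inequality.* The following standard bound controls the risk of a candidate that passes a test.

LEMMA 2.2. *Let $|D|\le1$, $|S|=m$, $0<\lambda\le1/2$ and $z>0$. With probability at least $1-e^{-z}$,*
$$\mathbf ED\le\mathbb P_SD+\lambda\,\mathbb P_SD^2+z/(\lambda m).$$

PROOF. Since $e^{y-y^2}\le1+y$ for $y\ge-1/2$,
$$\mathbf E\exp(\lambda\mathbf ED-\lambda D-\lambda^2D^2)\le e^{\lambda\mathbf ED}(1-\lambda\mathbf ED)\le1.$$
Multiply over $S$ and apply Markov's inequality. □

2.3. *Change of measure.* Our lower bounds use the Cauchy–Schwarz change of measure of Brown and Low [7], in the form given by Belomestny and Spokoiny [4], Theorem 2.5.

Let $P$ put masses $p_j$ on finitely or countably many distinct points $x_j$, with $Y$ Bernoulli of mean $a_j$ at $x_j$. Put $\tau_k=\sum_{j>k}p_j$. Let $Q_k$ be obtained from $P$ by replacing $a_k$ with a number $b$ and conditioning on $X\in\{x_1,\dots,x_k\}$.

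LEMMA 2.3. *If $p_k>0$ and $0<a_k<1$, then for every event $A$,*
$$P^n(A)\ge Q_k^n(A)^2\,(1-\tau_k)^{2n}\exp\Big\{-\frac{np_k(b-a_k)^2}{a_k(1-a_k)}\Big\}.$$
*If $n\tau_k\le1/2$, then $(1-\tau_k)^{2n}\ge1/4$.*

PROOF. We have $Q_k^n(A)^2\le P^n(A)\{\mathbf E_P(dQ_k/dP)^2\}^n$ and
$$\mathbf E_P\Big(\frac{dQ_k}{dP}\Big)^2=(1-\tau_k)^{-2}\Big\{1-\tau_k+\frac{p_k(b-a_k)^2}{a_k(1-a_k)}\Big\}.$$
Now use $1+y\le e^y$. The last claim follows from $(1-\tau_k)^n\ge1-n\tau_k$. □

**3. Construction of the estimates.** Throughout this section $\mathcal F$ is scattered, and $u_n\ge0$ is a sequence of critical values with $u_n\to0$. If $n$ is too small for the blocks below to be nonempty, the output is arbitrary.

3.1. *An ordered family of candidates.* Fix a countable algebra generating the Borel sets of $\mathcal X$. Let $q_1,q_2,\dots$ enumerate the simple functions over this algebra with rational values in $[0,1]$. For every $P$, they are dense among the $[0,1]$-valued elements of $L^2(P_X)$.

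THEOREM 3.1. *From the $X$-values in two blocks $S_1,S_2$ of size $\ell\asymp n$, one can construct lists $\mathcal D_1\subset\dots\subset\mathcal D_\ell$ of $[0,1]$-valued functions, with $|\mathcal D_k|\le k^2$, such that the following hold for every $P$.*

(a) *For every $k$ there is a finite nonrandom set $\mathcal A_k\subset L^2(P_X)$ such that $\mathcal D_k\subset\mathcal A_k$ w.o.p.*

(b) *For every $g\in\overline{\mathcal F}$ there is $k(g)$ such that $g\in\mathcal D_{k(g)}$ w.o.p.*

*Here functions that are equal $P_X$-a.e. are identified. In classification the candidates are binary. In regression,* (b) *also holds for every $g=q_i$.*

The proof is deferred to the Appendix. Property (a) separates the suboptimal members of $\mathcal D_k$ from the optimum by a fixed gap, even if $\mathcal F$ itself has no such gap.

3.2. *The procedure for classification.* Fix $\beta\in(0,1/4]$. Split the sample into blocks $S_1,S_2,S_3$ of size $\ell=\lfloor\beta n\rfloor$ and a block $S_4$ of size $m=n-3\ell$.

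1. *Initialization*: Build the lists from $S_1,S_2$. Let the pilot $\tilde f$ be the first minimizer in $\mathcal F$ of the empirical risk on $S_3$.
2. *Testing*: At stage $k=1,\dots,\lfloor\ell/4\rfloor$, accept $g\in\mathcal D_k$ if
$$\mathbb P_{S_4}D_{g,\tilde f}\le u_n\qquad\text{and}\qquad\mathbb P_{S_4}D_{g,\tilde f}^2\le1/k.\tag{3.1}$$
3. *Output*: Return the first accepted candidate, or $\tilde f$ if there is none.

Here $D^2_{g,f}=\mathbf 1(g(X)\ne f(X))$. The second condition in (3.1) thus requires late candidates to be close to the pilot, which avoids a logarithmic payment for multiple testing.

3.3. *The procedure for regression.* Let $\breve f$ be any estimator whose uniform guarantee we wish to keep. Use six blocks of size $m=\lfloor n/6\rfloor$.

1. *Initialization*: Build the lists from $S_1,S_2$. On $S_3$ compute $\breve f_m$ and the least squares choice $\hat q$ among $q_1,\dots,q_m$. Let $\tilde f$ be the least squares fit on $S_4$ over the segment joining $\breve f_m$ and $\hat q$.
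2. *Testing*: Put $W_{g,f}=D_{g,f}+D_{g,f}^2/8$. Say that $g$ *passes on* $S$ if
$$\mathbb P_SW_{g,\tilde f}\le u_n\qquad\text{or}\qquad\sup_{f\in\mathcal F}\mathbb P_SW_{g,f}\le0.\tag{3.2}$$
Scan $\mathcal D_1,\dots,\mathcal D_m$ in order and let $\hat g$ be the first candidate that passes on $S_5$.
3. *Output*: Return $\hat g$ if it exists and also passes on $S_6$. Otherwise return $\tilde f$.

**4. Results for classification.** In this section all responses and predictors are binary.

4.1. *Risk bounds for the procedure.* If $L$ has a unique minimizer $g^*$ in $\overline{\mathcal F}$, define
$$I_f(t)=\sup_{\lambda\ge0}\{\lambda t-\log\mathbf Ee^{\lambda D_{g^*,f}}\},\qquad J_P(t)=\inf_{f\in\mathcal F}I_f(t).$$

THEOREM 4.1. *Let $\mathcal F$ be scattered, with VC dimension $1\le d<\infty$. The procedure of Section 3.2 has the following properties.*

(i) *For an absolute constant $C_1\ge1$,*
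$$\sup_P\{\mathbf E_P\mathcal E_P^+(\hat f_n)^2\}^{1/2}\le u_n+C_1\sqrt{d/(\beta n)}.$$

(ii) *For every $P$ and every $\varepsilon>0$,*
$$\pi_n(P)\le\exp\{-mu_n^2/(2\varepsilon+u_n)\}+C_Pe^{-c_Pn}.$$

(iii) *If $L$ has a unique minimizer in $\overline{\mathcal F}$, then*
$$\pi_n(P)\le e^{-mJ_P(u_n)}+C_Pe^{-c_Pn}.$$

PROOF. (i) Condition on $S_1,S_2,S_3$. Apply Lemma 2.2 to each $D_{g,\tilde f}$, $g\in\mathcal D_k$, with $\lambda=\sqrt{k/m}\le1/2$ and with $z+4\log k$ in place of $z$. The exceptional events have total probability at most $\sum_kk^{-2}e^{-z}\le2e^{-z}$. Outside them, a candidate accepted at stage $k$ satisfies
$$L(g)-L(\tilde f)\le u_n+\frac{1+z+4\log k}{\sqrt{km}}\le u_n+\frac{4+z}{\sqrt m}.$$
The classical bound for ERM gives $\mathbf E\,\mathcal E_P(\tilde f)^2\le Cd/\ell$; see [5], Chapter 13. Integration over $z$ proves (i).

(ii) The set of minimizers of $L$ in $\overline{\mathcal F}$ is nonempty and compact. Around each minimizer $g$ take the open ball
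$$B(g)=\Big\{f:\|f-g\|^2<\min\Big(\varepsilon,\frac1{2k(g)}\Big)\Big\}.$$
Choose a finite subcover $B(g_1),\dots,B(g_r)$ and put $k^*=\max_ik(g_i)$. On the part of $\overline{\mathcal F}$ outside these balls, the excess risk is bounded away from zero. By Lemma 2.1, w.o.p. $\tilde f\in B(g_i)$ for some $i$, which depends only on $S_3$.

W.o.p. $g_i\in\mathcal D_{k(g_i)}$. By Hoeffding's inequality, w.o.p. $g_i$ also meets the second condition in (3.1) at stage $k(g_i)$. Given $S_3$, the variable $D_{g_i,\tilde f}$ has nonpositive mean and second moment at most $\varepsilon$. Bernstein's inequality therefore gives
$$\mathbf P\big(\mathbb P_{S_4}D_{g_i,\tilde f}>u_n\mid S_3\big)\le\exp\{-mu_n^2/(2\varepsilon+u_n)\}.\tag{4.1}$$
Outside these exceptional events, and for large $n$, the scan stops by stage $k^*$.

It remains to exclude a wrong acceptance. W.o.p. $\mathcal D_{k^*}\subset\mathcal A_{k^*}$. Let $g\in\mathcal A_{k^*}$ have excess risk $\delta>0$. W.o.p. $\mathcal E_P(\tilde f)\le\delta/2$, and hence w.o.p. $\mathbb P_{S_4}D_{g,\tilde f}\ge\delta/4>u_n$. There are only finitely many such $g$, so (ii) follows.

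(iii) Repeat the argument with $r=1$ and $g_1=g^*$. Since $\tilde f\in\mathcal F$, Chernoff's bound replaces the right side of (4.1) by $e^{-mJ_P(u_n)}$. □

4.2. *The attainable pairs of rates.* Part (ii) shows that the exponent $nu_n^2$ can be multiplied by any constant. We now show that it cannot be multiplied by any prescribed unbounded sequence.

THEOREM 4.2. *Let $\mathcal F$ be any infinite class. Let an estimator satisfy $U_n\le v_n$, where $n^{-1/2}\le v_n\to0$, and let $\limsup\psi_n=\infty$. Then there are a well-specified $P$ and a subsequence along which $\psi_n\to\infty$ and*
$$\mathbf E_P\mathcal E_P(\hat f_n)\ge v_n\exp(-\psi_nnv_n^2).$$

PROOF. As in the lower bound for ERM in [10], we use an eluder sequence. Choose a point $x_1$ at which the members of $\mathcal F$ disagree, a label $y_1$ taken there by infinitely many members, and a member $f_1$ taking the other label. Repeat within the infinite subclass $\{f:f(x_1)=y_1\}$. This produces distinct points $x_k$, labels $y_k$ and functions $f_k\in\mathcal F$ with
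$$f_k(x_j)=y_j\quad(j<k),\qquad f_k(x_k)\ne y_k.$$

Let $P$ give mass $p_k>0$ to $x_k$, with $P(Y=y_k\mid X=x_k)=(1+\gamma_k)/2$ and $0<\gamma_k\le1/2$. It is well specified, because $f_k$ converges to the Bayes rule on its support. Define $Q_k$ as in Lemma 2.3 with $b=1-a_k$. Then $f_k$ is a Bayes rule for $Q_k$.

Put $A=\{\hat f_n(x_k)\ne y_k\}$. The excess risk is at least $p_k\gamma_k$ under $P$ on $A$, and at least $p_k\gamma_k$ under $Q_k$ outside $A$. Thus $U_n\le p_k\gamma_k/2$ implies $Q_k^n(A)\ge1/2$. Since $4\gamma_k^2/(1-\gamma_k^2)\le6\gamma_k^2$, Lemma 2.3 shows that
$$U_n\le p_k\gamma_k/2,\quad n\tau_k\le1/2\qquad\Longrightarrow\qquad P^n(A)\ge\tfrac1{16}e^{-6np_k\gamma_k^2}.\tag{4.2}$$

Set $n_1=1$. For $k\ge2$ put $p_k=2^{-k}/n_{k-1}$, and choose $n_k>n_{k-1}$ with
$$v_{n_k}\le p_k/4,\qquad\psi_{n_k}\ge24/p_k+3.$$
Let $\gamma_k=2v_{n_k}/p_k$. Give the remaining mass to $x_1$, with $\gamma_1=1/2$. Then $n_k\tau_k\le1/2$. At $n=n_k$, (4.2) and $nv_n^2\ge1$ yield
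$$\mathbf E_P\mathcal E_P(\hat f_n)\ge\frac{v_n}8\exp\Big(-\frac{24nv_n^2}{p_k}\Big)\ge v_n\exp(-\psi_nnv_n^2).\qquad\square$$

In particular, if $U_n=O(n^{-1/2})$ and $R_n=o(n^{-1/2})$, then some learning curve is at least $R_n$ infinitely often. The two theorems together give the main result for classification.

COROLLARY 4.3. *Let $\mathcal F$ be infinite and scattered, with VC dimension $d<\infty$. Let $4C_1\sqrt{d/n}\le v_n\to0$ and $R_n>0$. There is an estimator with*
$$U_n\le v_n\ \text{ for all }n,\qquad\mathbf E_P\mathcal E_P^+(\hat f_n)=O(R_n)\ \text{ for every }P,$$
*if and only if*
$$\limsup_{n\to\infty}\frac{\log(v_n/R_n)}{nv_n^2}<\infty.\tag{4.3}$$

PROOF. Take $\beta=1/4$ and $u_n=v_n/2$. Theorem 4.1(i) gives $U_n\le v_n$. By the Cauchy–Schwarz inequality, it also bounds the learning curve by $v_n\pi_n(P)^{1/2}$. Since $1\le nv_n^2=o(n)$, part (ii) with a small $\varepsilon$ shows that, for every $M$, eventually $\pi_n(P)\le e^{-Mnv_n^2}$. This proves sufficiency.

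If (4.3) fails, apply Theorem 4.2 with $\psi_n=\log(v_n/R_n)/(2nv_n^2)$. Along the resulting subsequence, the learning curve divided by $R_n$ is at least $\exp(\psi_nnv_n^2)\to\infty$. □

For these classes the smallest uniform rates are therefore as follows.

| Required universal rate | Smallest uniform rate, up to a constant |
|---|---|
| $n^{-1/2}$ | $n^{-1/2}$ |
| $n^{-a}$, $a>1/2$ | $\sqrt{(\log n)/n}$ |
| $\exp(-n^a)$, $0<a<1$ | $n^{-(1-a)/2}$ |

REMARK 4.1. The remaining VC classes show no conflict. For finite classes ERM has an exponential universal rate. For VC classes with an infinite Littlestone tree, ERM has learning curves $o(n^{-1/2})$ [10], and no estimator attains a prescribed rate $R_n=o(n^{-1/2})$ [9]. In both cases ERM also has the minimax rate.

4.3. *The exponent at a fixed distribution.* Theorem 4.2 concerns a least favorable distribution. The next bound applies at every well-specified distribution without ties. Its proof is a tilting argument in the manner of Bahadur [3].

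THEOREM 4.4. *Let $P$ be well specified, with $P(\eta(X)=1/2)=0$. If an estimator satisfies $U_n\le v$, then for all $t>v$ and $s>0$,*
$$\pi_n(P)\ge\Big(1-\frac vt-\frac1{ns^2}\Big)e^{-nJ_P(t+s)}.$$

PROOF. The Bayes rule $g^*$ is a.e. unique and belongs to $\overline{\mathcal F}$. We may assume $J_P(t+s)<\infty$. Take any $f\in\mathcal F$ with $I_f(t+s)<\infty$, and write $D=D_{g^*,f}$ and $\Lambda(\lambda)=\log\mathbf Ee^{\lambda D}$. Then $t<1$, $P(D=1)>0$ and $\mathbf ED\le0$. Hence there is $\lambda>0$ such that $D$ has mean $t$ under $dQ=e^{\lambda D-\Lambda(\lambda)}dP$. In particular, $\mathcal E_Q(g^*)\ge t$.

Outside the event $A=\{\mathcal E_P(\hat f_n)>0\}$, we have $\hat f_n=g^*$ a.e. under both $P_X$ and $Q_X$. Therefore $Q^n(A)\ge1-v/t$.

Let $\bar D$ be the sample mean of $D$. Chebyshev's inequality gives $Q^n(\bar D>t+s)\le1/(ns^2)$. On $\{\bar D\le t+s\}$,
$$dP^n/dQ^n=e^{-n(\lambda\bar D-\Lambda(\lambda))}\ge e^{-nI_f(t+s)}.$$
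Integrate over $A\cap\{\bar D\le t+s\}$ and optimize over $f$. □

REMARK 4.2. Let $\mathcal F$ be a scattered VC class, $v_n\to0$, $nv_n^2\to\infty$ and $0<\varepsilon<1/2$. With $\beta=\varepsilon/3$ and $u_n=(1-\varepsilon)v_n$, our procedure satisfies $U_n\le v_n$ for large $n$. At every $P$ as in Theorem 4.4 it has
$$\pi_n(P)\le\exp\{-(1-\varepsilon)nJ_P((1-\varepsilon)v_n)\}+C_Pe^{-c_Pn}.$$
At the same $P$, every estimator with $U_n\le v_n$ has, for large $n$,
$$\pi_n(P)\ge(\varepsilon/2)\exp\{-nJ_P((1+2\varepsilon)v_n)\}.$$
Thus, apart from the exponentially small term, one procedure has the best exponent at all these distributions, up to arbitrarily small relative changes in $n$ and $v_n$.

4.4. *Margin conditions.* For $\alpha\in(0,1]$, let $\mathcal P_\alpha$ be the set of distributions for which some minimizer $g^*\in\overline{\mathcal F}$ and some $B<\infty$ satisfy
$$\|f-g^*\|^2\le B\,\mathcal E_P(f)^\alpha,\qquad f\in\mathcal F.$$

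THEOREM 4.5. *Let $\mathcal F$ be an infinite scattered VC class. With $\beta=1/4$ and $u_n=n^{-1/2}$, the procedure has $U_n\le C\sqrt{d/n}$ and*
$$\pi_n(P)\le C_P\exp(-c_Pn^{\alpha/2})\qquad\text{for all }\alpha\text{ and all }P\in\mathcal P_\alpha.$$
*Conversely, for every $\alpha$ there is $P\in\mathcal P_\alpha$ such that every estimator with $U_n=O(n^{-1/2})$ has, for some $K$, a learning curve at least $\exp(-Kn^{\alpha/2})$ infinitely often.*

PROOF. The condition extends to $\overline{\mathcal F}$, so $g^*$ is the unique minimizer. For $0<t\le1$ and $w=t+\mathcal E_P(f)\le2$, Bernstein's bound on the moment generating function gives
$$I_f(t)\ge\frac{w^2}{2Bw^\alpha+2w/3}\ge\frac{t^{2-\alpha}}{2B+2}.$$
The first claim now follows from Theorem 4.1(i) and (iii).

For the converse, use the construction in the proof of Theorem 4.2 with
$$p_2=1/4,\qquad p_{k+1}=e^{-1/p_k}\ \ (k\ge2),\qquad\gamma_k=p_k^{1/\alpha-1}/2\ \ (k\ge1),$$
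and with the remaining mass at $x_1$. If $f$ first differs from $g^*$ at $x_k$, then $\|f-g^*\|^2\le2p_k$ and $\mathcal E_P(f)\ge p_k^{1/\alpha}/2$. Hence $P\in\mathcal P_\alpha$.

Suppose $U_n\le Mn^{-1/2}$ with $M\ge1$, and take $n=\lceil16M^2p_k^{-2/\alpha}\rceil$. For large $k$ both conditions of (4.2) hold. Moreover,
$$np_k\gamma_k^2\le8M^2/p_k\le8M^2n^{\alpha/2},\qquad p_k\gamma_k\ge n^{-1/2}.$$
The learning curve at this $n$ is therefore at least $\tfrac1{16}n^{-1/2}\exp(-48M^2n^{\alpha/2})$. □

**5. Results for regression.** For squared loss one more property of the class matters. We say that $\mathcal F$ has an *interior accumulation* if there are points $x_k$, not necessarily distinct, functions $f_k\in\mathcal F$ and numbers $a_k\in(0,1)$ such that
$$\lim_{k\to\infty}f_k(x_j)=a_j\ \text{ for every }j,\qquad f_k(x_k)\ne a_k\ \text{ for every }k.\tag{5.1}$$
The values $0$ and $1$ are excluded because a response with such a mean carries no noise. For example, the constants $\{1/2+1/k:k\ge3\}$ have an interior accumulation. The constants $\{1/k\}$ and all binary classes have none.

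5.1. *Risk bounds for the procedure.* The first assertion below transfers any deviation bound for $\breve f$ to the final estimate. The other two describe its behavior at a fixed distribution.

THEOREM 5.1. *Let $\mathcal F$ be scattered. The procedure of Section 3.3 has the following properties for every $P$.*

(i) *For every $z>0$, with probability at least $1-3e^{-z}$,*
$$\mathcal E_P(\hat f_n)\le\mathcal E_P^+(\breve f_m)+u_n+C(1+z)/n.$$

(ii) $\pi_n(P)\le2e^{-mu_n/12}+C_Pe^{-c_Pn}$.

(iii) *If $\mathcal F$ has no interior accumulation, then $\pi_n(P)\le C_Pe^{-c_Pn}$, even for $u_n=0$.*

PROOF. The pilot is the star estimate of Audibert [2] for two functions. By his deviation bound, with probability at least $1-e^{-z}$,
$$L(\tilde f)\le\min\{L(\breve f_m),L(\hat q)\}+C(1+z)/m.\tag{5.2}$$
Fix $f^\circ\in\mathcal F$ with $\mathcal E_P(f^\circ)\le1/m$. Conditionally on the first five blocks, apply Lemma 2.2 on $S_6$, with $\lambda=1/8$, to $D_{\hat g,\tilde f}$ and $D_{\hat g,f^\circ}$. With probability at least $1-2e^{-z}$, if $\hat g$ passes on $S_6$, then
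$$L(\hat g)\le\max\{L(\tilde f)+u_n,\ L(f^\circ)\}+8z/m.$$
Together with (5.2), this proves (i).

We turn to (ii) and (iii). By density of $(q_i)$, Hoeffding's inequality and a union bound over $q_1,\dots,q_m$, we have $L(\hat q)\le L(\eta)+\varepsilon$ w.o.p. for every $\varepsilon>0$. Taking $z$ to be a small multiple of $m$ in (5.2) gives the same property for $\tilde f$.

Consequently, a fixed $g$ with $\mathcal E_P(g)>0$ violates the first condition of (3.2) w.o.p., because $W\ge D$ and $u_n\to0$. It also violates the second w.o.p., because some $f\in\mathcal F$ has smaller risk. By Theorem 3.1(a), for each fixed $k$,
$$\text{w.o.p. no member of }\mathcal D_k\text{ with positive excess risk passes on }S_5.\tag{5.3}$$
Since $|D_{g,f}|\le2|g-f|(X)$, we also have
$$\mathbf EW_{g,f}\le\|g-\eta\|^2-\|f-\eta\|^2+\tfrac12\|g-f\|^2.\tag{5.4}$$

Suppose first that $\rho=\inf_{f\in\mathcal F}\|f-\eta\|>0$. Choose $q=q_i$ with $\|q-\eta\|\le\rho/10$. By (5.4), $\mathbf EW_{q,f}\le-\rho^2/3$ for all $f\in\mathcal F$. By Lemma 2.1, $q$ passes on $S_5$ w.o.p. So w.o.p. $\hat g\in\mathcal D_{k(q)}$, and $\mathcal E_P(\hat g)\le0$ by (5.3). The pilot has negative excess risk w.o.p. Thus both possible outputs have nonpositive excess risk, and (ii) and (iii) hold in this case.

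Now let $\eta\in\overline{\mathcal F}$. Then $\eta$ is the only function with nonpositive excess risk. By Theorem 3.1(b) and (5.3), it suffices to bound the probability that $\eta$ does not pass on $S_5$ or on $S_6$.

Condition on $\tilde f$, and put $W=W_{\eta,\tilde f}$ and $s=\|\tilde f-\eta\|$. Then $|W|\le9/8$, $\mathbf EW\le-s^2/2$ and $\mathbf EW^2\le6s^2$. Using $e^y\le1+y+y^2$ for $|y|\le1$, we get $\mathbf Ee^{W/12}\le1$. On each of the two blocks, $\mathbb P_SW>u_n$ therefore has probability at most $e^{-mu_n/12}$. This proves (ii).

For (iii), we claim that there is $r>0$ such that every $f\in\mathcal F$ with $\|f-\eta\|<r$ equals $\eta$ a.e. on $\{0<\eta<1\}$. Otherwise there are $f_k\in\mathcal F$ converging to $\eta$ on a set of full measure, each differing from $\eta$ on a part of $\{0<\eta<1\}$ of positive measure. Choosing $x_k$ in the intersection of these two sets gives (5.1) with $a_k=\eta(x_k)$, a contradiction.

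For $\|f-\eta\|<r$ we now have $W_{\eta,f}\le0$ almost surely. Indeed, $D_{\eta,f}=0$ where $0<\eta(X)<1$. Elsewhere $Y=\eta(X)$, so $D_{\eta,f}\in[-1,0]$. As $\mathcal F$ is countable, this holds simultaneously for all these $f$.

For the remaining $f$, (5.4) gives $\mathbf EW_{\eta,f}\le-r^2/2$, and Lemma 2.1 applies. Hence $\eta$ meets the second condition of (3.2) on both blocks w.o.p. □

5.2. *Lower bounds.* Let $\varphi$ be nondecreasing, with $1\le\varphi(n)\to\infty$ and $\varphi(n)=o(n)$.

THEOREM 5.2. *The following statements hold for every estimator.*

(i) *If $\mathcal F$ is not scattered, then $\pi_n(P)=1$ for all $n$ at some $P$, and some learning curve is not $O(n^{-3})$.*

(ii) *If $\mathcal F$ has an interior accumulation, then some learning curve is not $O(e^{-cn})$ for any $c>0$.*

(iii) *If $\mathcal F$ has an interior accumulation and $U_n=o(\varphi(n)/n)$, then for some $P$, along a subsequence,*
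$$P^n\big(\mathcal E_P(\hat f_n)\ge1/n\big)\ge e^{-o(\varphi(n))}.$$

PROOF. (i) Let $T$ be the countable set of points in an infinite tree, and let $\mu$ be a probability measure on $T$ that charges every point. For each infinite branch $y$, take members of $\mathcal F$ that follow longer and longer parts of it. Let $\eta_y$ be a subsequential pointwise limit of these on $T$. Different branches give different limits. Let $P_y$ have marginal $\mu$ and Bernoulli responses with mean $\eta_y$. Then $\mathcal E_{P_y}(f)=\|f-\eta_y\|^2$.

There are only countably many finite samples from $T\times\{0,1\}$, and hence only countably many outputs. Some $\eta_y$ is not among them, which proves the first claim.

Suppose every learning curve is $O(n^{-3})$. Then infinitely many $P_y$ share a bound $Kn^{-3}$. Since $[0,1]^T$ is compact in $L^2(\mu)$, their regression functions include pairs at arbitrarily small distances $\delta>0$. For such a pair and $n=\lfloor1/(2\delta)\rfloor$, the two laws of the sample are within $n\delta\le1/2$ in total variation. The two risks then sum to at least $\delta^2/4$. So $\delta^2/4\le2Kn^{-3}$, which is false for small $\delta$.

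(ii) Given (5.1), we distinguish two cases.

*Case A: for some $j$, $f_k(x_j)\ne a_j$ for infinitely many $k$.* After passing to a subsequence, we may take all $x_k$ equal to this point and all $a_k$ equal to $a_j$. Let $P$ be concentrated there, so that $p_k=1$ and $\tau_k=0$ in the formulas below.

*Case B: there is no such $j$.* After passing to a subsequence, $f_k(x_j)=a_j$ for all $j<k$. The points are then distinct. Let $P$ give them masses $p_k>0$, specified below for $k\ge2$, with the remaining mass at $x_1$.

In both cases let $Y$ be Bernoulli with mean $a_k$ at $x_k$, and define $Q_k$ as in Lemma 2.3 with $b=f_k(x_k)$. Both $P$ and $Q_k$ are well specified. Put
$$\delta_k=|f_k(x_k)-a_k|,\qquad w_k=p_k\delta_k^2/4,\qquad\kappa_k=a_k(1-a_k).$$
On $A=\{|\hat f_n(x_k)-a_k|\ge\delta_k/2\}$ we have $\mathcal E_P(\hat f_n)\ge w_k$. Outside $A$ we have $\mathcal E_{Q_k}(\hat f_n)\ge w_k$. By Lemma 2.3, whenever $\mathbf E_{Q_k}\mathcal E_{Q_k}(\hat f_n)\le w_k/2$,
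$$P^n\big(\mathcal E_P(\hat f_n)\ge w_k\big)\ge\tfrac14(1-\tau_k)^{2n}\exp(-4nw_k/\kappa_k).\tag{5.5}$$

In Case B take $p_k=2^{-k}\kappa_k$. Then $w_k/\kappa_k\to0$ and $\tau_k\to0$ in both cases. If the learning curve at some $Q_k$ does not tend to zero, we are done. Otherwise (5.5) holds for each $k$ and all large $n$, so the curve at $P$ is not exponentially small.

(iii) Put $v_n=\max(U_n,1/n)$, so that $nv_n=o(\varphi(n))$ and $v_n\to0$.

In Case A let $n_k$ be the first $n$ with $v_n\le w_k/2$. Then $n_k\to\infty$ and
$$(n_k-1)w_k<2(n_k-1)v_{n_k-1}=o(\varphi(n_k)).$$

In Case B set $n_1=1$. For $k\ge2$, choose $n_k>n_{k-1}$ so large that
$$p_k:=8v_{n_k}/\delta_k^2\le2^{-k}/n_{k-1},\qquad n_kv_{n_k}/\kappa_k\le\varphi(n_k)/k.$$
Then $w_k=2v_{n_k}$ and $n_k\tau_k\le1/2$.

In both cases (5.5) applies at $n=n_k$, with $w_k\ge2/n_k$ and $n_kw_k/\kappa_k=o(\varphi(n_k))$. This proves (iii). □

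5.3. *When both optimal rates are attainable.* Let $M_n$ be the minimax value of the uniform risk, that is, the infimum of $U_n$ over all estimators.

COROLLARY 5.3. *Every class falls into exactly one of the following cases.*

(a) *$\mathcal F$ is scattered and has no interior accumulation. Then a single estimator satisfies*
$$\pi_n(P)\le C_Pe^{-c_Pn}\ \text{ for every }P,\qquad U_n\le M_{\lfloor n/6\rfloor}+C/n.$$

(b) *$\mathcal F$ is scattered and has an interior accumulation. Then an exponential universal rate is unattainable. For every $\varphi$ as in Section 5.2, some estimator satisfies*
$$\pi_n(P)\le C_Pe^{-\varphi(n)}\ \text{ for every }P,\qquad U_n\le M_{\lfloor n/6\rfloor}+C\varphi(n)/n.$$
*No estimator with the first of these properties has $U_n=o(\varphi(n)/n)$.*

(c) *$\mathcal F$ is not scattered. Then an exponential universal rate is unattainable, and no estimator has $\pi_n(P)\to0$ for every $P$.*

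PROOF. Choose $\breve f_m$ with uniform risk at most $M_m+1/m$. Apply Theorem 5.1 with $u_n=0$ in case (a) and with $u_n=12\varphi(n)/m$ in case (b), and integrate part (i) over $z$. The negative statements follow from Theorem 5.2. □

REMARK 5.1. When all distributions are allowed, an exponential rate in regression is thus either impossible or available at the cost of a constant factor in sample size and an additive term $C/n$. A separation such as the one in [11] requires a restricted family of distributions. The loss also matters: the indicators of points of $\mathbb N$ belong to case (a) in regression, but are subject to the trade-off (4.3) in classification.

## APPENDIX: PROOF OF THEOREM 3.1

We first obtain each $g\in\overline{\mathcal F}$ as an atom of the law of a random function, and then recover the atoms from data. The game and the voting over batches are due to Bousquet et al. [6] and are also used by Hanneke and Moran [9]. Keeping the frequent outputs of a randomized rule is an idea used by Bun, Livni and Moran [8].

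LEMMA A.1. *If $\mathcal F$ is scattered, there are universally measurable maps $G_j:\mathcal X^j\times\mathcal X\to[0,1]$, $j\ge1$, with the following property. For every $P_X$ and every $g\in\overline{\mathcal F}$, there is $j$ such that, with positive probability, $G_j(X_1,\dots,X_j;\cdot)=g$ a.e.*

PROOF. Consider a game in which the first player asks queries and the second replies $0$ or $1$. The second player wins if, after finitely many rounds, no $f\in\mathcal F$ gives all the replies made so far. The winning set is Borel, and a win is decided in finite time.

By [6], Theorem B.1, in such a game, with Polish moves for the first player and countably many for the second, one player has a universally measurable winning strategy. A winning strategy of the first player is an infinite tree. Hence the second player has one. Denote its reply to a finite sequence $s$ of queries by $\sigma(s)$, and define
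$$G_s(x)=\sup\{a:\sigma(s,(x,a,b))=0\text{ for some }b\},\qquad\sup\varnothing=0.$$

Fix $g\in\overline{\mathcal F}$, and take $f_i\in\mathcal F$ converging to $g$ on a Borel set $\mathcal X_0$ of full measure. Call $s$ *admissible* if its points lie in $\mathcal X_0$ and $g$ answers each of its queries as $\sigma$ does. Answers are defined by strict inequalities, so $f_i$ gives the same answers to $s$ for large $i$. Since $\sigma$ wins, no infinite sequence has all its initial parts admissible.

For admissible $s$, let $B_s$ be the set of $x\in\mathcal X_0$ for which $(s,(x,a,b))$ is admissible for some $a,b$. We claim that $G_s=g$ on $\mathcal X_0\setminus B_s$. At such a point $x$, a reply $0$ to $(x,a,b)$ implies $g(x)\ge a$, so $G_s(x)\le g(x)$. If $0<a<b<g(x)$, the reply must be $0$, so $G_s(x)\ge a$. The claim follows.

Now read an i.i.d. sequence $X_1,X_2,\dots$, starting from the empty $s$. Whenever $X_i\in B_s$, extend $s$ by the first admissible query at $X_i$. Only finitely many extensions occur. If $P_X(B_s)>0$ at some time, then a further extension occurs almost surely. The final $s$ therefore satisfies $G_s=g$ a.e., with probability one.

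The final $s$ is specified by finitely many indices and rational pairs. There are countably many such specifications, so one of them has positive probability. Consequently, for some fixed list $(a_1,b_1),\dots,(a_t,b_t)$, the sequence $s=((X_i,a_i,b_i))_{i\le t}$ gives $G_s=g$ a.e. with positive probability. Enumerate all such lists so that the $j$th has length at most $j$, and let $G_j$ be the corresponding map. □

In classification, replace $G_j$ by $\mathbf 1(G_j>1/2)$. In regression, interleave the maps with the nonrandom functions $q_i$ and renumber them. Let $\mu_j$ be the law of $G_j(X_1,\dots,X_j;\cdot)$ in the Polish space $L^2(P_X)$. Each function named in Theorem 3.1(b) is an atom of some $\mu_j$.

*Definition of the lists.* For each $j\le\ell$, cut $S_1$ into $N_j=\lfloor\ell/j\rfloor$ disjoint groups of size $j$. Applying $G_j$ to them gives $N_j$ independent copies with law $\mu_j$. Put two copies in the same *cluster* if they coincide at all points of $S_2$.

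Let $\mathcal D_k$ consist of the pointwise lower medians of the clusters with $j\le k$ and at least $N_j/k$ members. The lists are nested, and $|\mathcal D_k|\le k^2$.

*Proof of* (a). Fix $j\le k$ and put $\theta=1/(8k)$. Let $\mathcal A$ be the finite set of atoms of $\mu_j$ with mass at least $\theta$. Let $\nu$ be the restriction of $\mu_j$ to the complement of $\mathcal A$.

Choose a compact set $K$ with $\nu(K^c)<\theta$. Every point has $\nu$-mass less than $\theta$, so $K$ has a finite cover by open balls $V_i$ with $\nu(V_i)<\theta$. Choose $r>0$ such that distinct points of $\mathcal A$ are more than $r$ apart and every subset of $K$ of diameter at most $r$ lies in some $V_i$.

By Hoeffding's inequality, w.o.p. each of the sets $V_i\setminus\mathcal A$ and $K^c\setminus\mathcal A$ contains fewer than $2\theta N_j$ copies. Two copies at distance more than $r$ differ on a set of measure at least $r^2$. They coincide on $S_2$ with probability at most $e^{-r^2\ell}$. A union bound over pairs shows that w.o.p. every cluster has diameter at most $r$.

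On these events, a cluster contains copies of at most one element of $\mathcal A$, and fewer than $4\theta N_j=N_j/(2k)$ other copies. If it has at least $N_j/k$ members, more than half of them equal one element of $\mathcal A$ a.e., and so does their median. Taking $\mathcal A_k$ to be the union of the sets $\mathcal A$ over $j\le k$ proves (a).

*Proof of* (b). Let $g$ be an atom of $\mu_j$, and choose $k=k(g)\ge j$ with $\mu_j(\{g\})\ge2/k$. Then $g\in\mathcal A$, and w.o.p. at least $N_j/k$ copies equal $g$ a.e. Since $S_2$ is independent of $S_1$, these copies almost surely lie in one cluster. By the preceding paragraph, the median of that cluster is $g$. □
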